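# A short proof that powers of bounded-degree trees have linear size-Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Kohayakawa, Maesaka, Martins, Mendonça, Mota and Parczyk proved that fixed powers of bounded-degree trees have linear size-Ramsey numbers, for any number of colours. We reduce their theorem to the classical density theorem for trees, using one application of Ramsey's theorem and two of the pigeonhole principle. We also prove that density theorem, so only Ramsey's theorem is assumed. The same argument works for hypergraphs, and in particular for tight paths.

## 1. Introduction

The *$s$-colour size-Ramsey number* $\hat r_s(H)$ is the least number of edges in a graph $G$ such that every $s$-colouring of $E(G)$ contains a monochromatic copy of $H$. The power $H^k$ is obtained from $H$ by joining all pairs of vertices at distance at most $k$. We give a new proof of the following theorem.

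**Theorem 1** (Berger et al. [3]). *For all positive integers $k,\Delta,s$ there is a constant $C$ with the following property. For every $n\ge1$ there is a graph $G$, with at most $Cn$ edges and maximum degree at most $C$, such that in every $s$-colouring of $E(G)$ some colour class contains $T^k$ for every $n$-vertex tree $T$ of maximum degree at most $\Delta$. In particular, $\hat r_s(T^k)\le Cn$.*

### Previous work

Linear bounds were proved for paths by Beck [2] and for bounded-degree trees by Friedman and Pippenger [9]. Powers of paths were handled by Clemens et al. [4] for two colours and by Han et al. [10] for any number of colours. Kamčev, Liebenau, Wood and Yepremyan [13] proved the linear bound for powers of trees with two colours. Earlier, Horn, Milans and Rödl [11] had found Ramsey graphs of bounded degree for clique blow-ups of bounded-degree trees.

We know of two proofs that $\hat r_s(T^k)=O(n)$ for all $s$.

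- The proof in [3] is an induction on the number of colours, over a class of bijumbled graphs of large girth. Each step uses a dichotomy between expansion and large empty multipartite subgraphs, a long transversal path, random sparsification, the Kővári–Sós–Turán theorem and the local lemma.
- Letzter, Pokrovskiy and Yepremyan [14] (see also [15]) proved a more general theorem, covering hypergraphs and long subdivisions. They repeatedly refine a system of ordered trees attached to the vertices of an expander, using Ramsey theorems for ordered trees.

The later extensions [7, 12] use the result of [3] as a black box.

### What is new

The new ingredient is Lemma 2, which turns a density theorem for a bipartite graph into a Ramsey theorem for its clique blow-up. It treats all colours at once, and it replaces the induction of [3] together with all the tools listed above.

The other two ingredients are known, and versions of both are also used in [3]. They are the Friedman–Pippenger theorem (Lemma 3) and the fact that a power of a tree lies in a blow-up of a tree (Lemma 4). We prove both in full.

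As in all the work following [4], our host graph lies in a power of a bounded-degree graph. Viewing a tuple as an edge between its two halves is familiar from work on high-dimensional expanders and expander walks [1, 5]. We use no result from that work.

## 2. From density to colourings

For a multigraph $F$, define the simple graph $F[t]$ as follows. Take pairwise disjoint $t$-element sets $W_v$, one for each $v\in V(F)$, and make $W_u\cup W_v$ a clique for each edge $uv$ of $F$.

Let $\pi_1,\dots,\pi_d$ be permutations of $[N]=\{1,\dots,N\}$. The bipartite multigraph $B(\pi_1,\dots,\pi_d)$ has a left and a right copy of $[N]$ as its parts. For each pair $(x,a)\in[N]\times[d]$ it has one edge, joining the left vertex $x$ to the right vertex $\pi_a(x)$. Edges and degrees in multigraphs are counted with multiplicity.

Let $R_s(q)$ be the $s$-colour Ramsey number of $K_q$.

**Lemma 2.** *Given positive integers $s$ and $t$, put*
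$$m=R_s(2t),\qquad \delta=\frac1{s\binom m{2t}}.$$
*For every $B=B(\pi_1,\dots,\pi_d)$ there is a graph $G$, with at most $\binom m2d^{m-1}N$ edges and maximum degree at most $md^{m-1}$, such that every $s$-colouring of $E(G)$ contains a monochromatic copy of $B'[t]$ for some subgraph $B'\subseteq B$ with at least $\delta dN$ edges.*

The point is that $\delta$ does not depend on $d$.

*Proof.* The vertex set of $G$ is $[m]\times[N]$, and we call $\{i\}\times[N]$ the *$i$th layer*. A word $(a_1,\dots,a_{m-1})\in[d]^{m-1}$ and a starting point $x_1\in[N]$ define a *thread*
$$(1,x_1),\ (2,x_2),\ \dots,\ (m,x_m),\qquad\text{where } x_{i+1}=\pi_{a_i}(x_i).$$
Threads with different words are counted separately. So there are $d^{m-1}N$ threads, and each vertex lies on exactly one thread with any given word. Form $G$ by making every thread a clique. The bounds on the number of edges and on the degree follow.

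Colour $E(G)$ with $s$ colours. By Ramsey's theorem, each thread contains a monochromatic $K_{2t}$. Choose one, and record its colour and the set of layers it occupies. There are $1/\delta$ possible records, so some record $(c,I)$ is shared by at least $\delta d^{m-1}N$ threads. Call these threads *good*. Let $j$ be the $t$th smallest element of $I$. Then $I$ has $t$ elements that are at most $j$ and $t$ elements that are greater than $j$.

Now fix all the letters $a_i$ with $i\ne j$. There are $d^{m-2}$ ways to do this, so we can choose them to agree with at least $\delta dN$ good threads. A thread with these letters is determined by the pair $(x_j,a_j)$, which is an edge of $B$ joining $x_j$ to $x_{j+1}$. The good ones therefore give a spanning subgraph $B'\subseteq B$ with at least $\delta dN$ edges.

For a left vertex $x$ of $B$, follow the fixed permutations backwards from $(j,x)$ to layer $1$. Let $W_x$ be the set of $t$ vertices on this route whose layers are in $I$. For a right vertex $y$, define $W_y$ in the same way, going forwards from $(j+1,y)$ to layer $m$.

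These $2N$ sets are pairwise disjoint: sets from opposite sides use different layers, and two routes on the same side never meet, because the $\pi_a$ are permutations. If $xy$ is an edge of $B'$, then $W_x\cup W_y$ is exactly the recorded clique of the corresponding good thread, so it has colour $c$. Thus the sets $W_v$ form a copy of $B'[t]$ in colour $c$. ∎

## 3. Proof of Theorem 1

We use the following form of the Friedman–Pippenger density theorem [9]. It is proved in Section 4.

**Lemma 3.** *Let $D,n,d$ be positive integers and let $N=66(D+2)d^2n$. There are permutations $\pi_1,\dots,\pi_d$ of $[N]$ such that every subgraph of $B(\pi_1,\dots,\pi_d)$ with at least $8(D+2)N$ edges contains every tree with at most $n$ vertices and maximum degree at most $D$.*

The next lemma is the standard passage from powers to blow-ups (compare [3, 7]).

**Lemma 4.** *Let $\Delta\ge2$, and let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$. There are*

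- *a tree $F$ with at most $n+1$ vertices and maximum degree at most $\Delta^k+1$, and*
- *a partition of $V(T)$ into possibly empty sets $V_z$, $z\in V(F)$, each of size at most $\Delta^{2k}$,*

*such that every clique of $T^k$ lies in $V_z\cup V_{z'}$ for some edge $zz'$ of $F$. In particular, $T^k\subseteq F[\Delta^{2k}]$.*

*Proof.* Root $T$, and count each vertex as its own ancestor and descendant. Mark the vertices whose depth is divisible by $k$. For a marked vertex $z$, let $z'$ be its ancestor $k$ levels up; if $z$ is the root, let $z'$ be a new vertex $*$. The edges $zz'$ form a tree $F$ with the required order and degree.

Let $V_*$ consist of the vertices of depth less than $k$. For marked $z$, let $V_z$ consist of the descendants of $z$ that are between $k$ and $2k-1$ levels below it. These sets partition $V(T)$, and each has size at most $\sum_{i<2k}\Delta^i<\Delta^{2k}$. Moreover, $V_z\cup V_{z'}$ contains all descendants of $z$ that are fewer than $2k$ levels below it.

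Let $Q$ be a clique of $T^k$, with lowest common ancestor $w$. Every $u\in Q$ is within distance $k$ of $w$, since $w$ lies on the path from $u$ to some vertex of $Q$. The nearest marked ancestor $z$ of $w$ is fewer than $k$ levels above $w$. Hence $Q\subseteq V_z\cup V_{z'}$. ∎

*Proof of Theorem 1.* We may assume that $\Delta\ge2$. Put $t=\Delta^{2k}$ and $D=\Delta^k+1$. Take $m$ and $\delta$ from Lemma 2, and let $d$ be the integer $8(D+2)/\delta$. Let $B$ be given by Lemma 3 for trees with at most $n+1$ vertices, so that $N=66(D+2)d^2(n+1)$. Let $G$ be given by Lemma 2. Then $G$ has at most $Cn$ edges and maximum degree at most $C$, where
$$C=66(D+2)\,m^2d^{m+1}.$$

Every $s$-colouring of $E(G)$ contains a monochromatic $B'[t]$, where $B'\subseteq B$ has at least $\delta dN=8(D+2)N$ edges. Given any $T$ as in the theorem, take $F$ from Lemma 4. By Lemma 3, $B'$ contains $F$. Therefore $T^k\subseteq F[t]\subseteq B'[t]$. ∎

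## 4. Proof of Lemma 3

This section is included for completeness. Steps 1 and 2 are standard, and Step 3 is the argument of Friedman and Pippenger [9].

**Step 1: small sets are sparse.** We find permutations such that, in $B=B(\pi_1,\dots,\pi_d)$,
$$\text{every set of $u$ vertices with $1\le u\le 2(D+2)n$ spans fewer than $2u$ edges.}\tag{1}$$

Choose the permutations independently and uniformly at random. Fix a set $U$ of $u$ vertices, and fix $2u$ pairs $(x,a)$ in which $x$ is a left vertex of $U$. Reveal the values $\pi_a(x)$ one at a time. If $h$ values of the same permutation have already been revealed, all in $U$, then the next one lies in $U$ with probability at most $(u-h)/(N-h)\le u/N$. So the probability that (1) fails for a given $u$ is at most
$$\binom{2N}{u}\binom{du}{2u}\Big(\frac uN\Big)^{2u}\le\Big(\frac{e^3d^2u}{2N}\Big)^u\le\Big(\frac{e^3}{66}\Big)^u<3^{-u}.$$
Since $\sum_{u\ge1}3^{-u}<1$, some choice of permutations satisfies (1).

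**Step 2: an expanding subgraph.** Take a subgraph of $B$ with at least $8(D+2)N$ edges, and repeatedly delete vertices of degree less than $4(D+2)$. Fewer than $8(D+2)N$ edges are lost. We are left with a nonempty subgraph $H$ of minimum degree at least $4(D+2)$.

For $X\subseteq V(H)$, let $\Gamma(X)$ be the set of all vertices adjacent in $H$ to a vertex of $X$. Then
$$|\Gamma(X)|\ge(D+1)|X|\qquad\text{whenever }|X|\le2n.\tag{2}$$
Otherwise $X\cup\Gamma(X)$ would have fewer than $(D+2)|X|$ vertices and span at least $2(D+2)|X|$ edges, contrary to (1).

**Step 3: growing the tree.** For a tree $S\subseteq H$ and a set $X\subseteq V(H)$, put
$$f_S(X)=|\Gamma(X)\setminus V(S)|-\sum_{x\in X}\big(D-\deg_S(x)\big),$$
where $\deg_S(x)=0$ if $x\notin V(S)$. Call $S$ *extendable* if $f_S(X)\ge0$ whenever $|X|\le2n$. We have $f_S(\varnothing)=0$, and (2) gives
$$f_S(X)\ge|X|-|V(S)|\qquad\text{whenever }|X|\le2n.\tag{3}$$
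So a single vertex is extendable. Every tree can be built by adding leaves, so it suffices to prove the following claim.

*If $S$ is extendable, $|V(S)|<n$, and $v\in V(S)$ has $\deg_S(v)<D$, then we can attach a new leaf to $v$ and keep the tree extendable.*

Call $X$ *tight* if $|X|\le2n$ and $f_S(X)=0$. By (3), tight sets have fewer than $n$ vertices. The function $f_S$ is submodular, since its first term is the size of a union of sets indexed by $X$ and its second term is additive. Hence, for tight sets $X$ and $Y$,
$$0\le f_S(X\cup Y)\le f_S(X)+f_S(Y)-f_S(X\cap Y)\le0,$$
so $X\cup Y$ is tight. It follows that the union $Z$ of all tight sets not containing $v$ is tight. Therefore
$$0\le f_S(Z\cup\{v\})=\big|\Gamma(\{v\})\setminus(\Gamma(Z)\cup V(S))\big|-\big(D-\deg_S(v)\big),$$
and $v$ has a neighbour $y\notin\Gamma(Z)\cup V(S)$.

Let $S'$ be $S$ with the edge $vy$ added. For $|X|\le2n$ we have
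$$f_{S'}(X)=f_S(X)-\mathbf 1[y\in\Gamma(X)]+\mathbf 1[v\in X]+\mathbf 1[y\in X].$$
This can be negative only if $X$ is tight, $v\notin X$ and $y\in\Gamma(X)$. But then $X\subseteq Z$, so $y\in\Gamma(Z)$, a contradiction. Thus $S'$ is extendable. ∎

## 5. Two further consequences

The argument also gives short proofs of two other known results.

**Hypergraphs.** For $r\ge2$, let $K_r(H)$ be the $r$-uniform hypergraph whose edges are the $r$-vertex cliques of the graph $H$. Size-Ramsey numbers of $r$-uniform hypergraphs are defined as for graphs.

**Corollary 5** (Letzter, Pokrovskiy and Yepremyan [14]). *If $T$ is an $n$-vertex tree of maximum degree at most $\Delta$, then $\hat r_s(K_r(T^k))=O_{r,k,\Delta,s}(n)$.*

*Proof.* By increasing $\Delta$, assume that $t=\Delta^{2k}\ge r$. In Lemma 2, let $m$ be the $s$-colour Ramsey number of the complete $r$-uniform hypergraph on $2t$ vertices. Let the edges of the host be all $r$-subsets of threads. There are at most $\binom mr d^{m-1}N$ of them.

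The proof of Lemma 2 now gives a colour $c$, a subgraph $B'$ with at least $\delta dN$ edges, and disjoint $t$-sets $W_v$, such that all $r$-subsets of $W_x\cup W_y$ have colour $c$ whenever $xy\in E(B')$. Choose $d$, $N$ and $B$ as in the proof of Theorem 1. Then the tree $F$ of Lemma 4 has an embedding $\varphi$ into $B'$. Map each $V_z$ injectively into $W_{\varphi(z)}$. By Lemma 4, every $r$-vertex clique of $T^k$ is sent to an edge of colour $c$. ∎

When $T$ is a path and $k=r-1$, the hypergraph $K_r(T^k)$ is the $r$-uniform tight path. Whether tight paths have linear size-Ramsey numbers was asked in [8] and first settled in [14, 15].

**Bounded treewidth.** Here we quote a theorem of Ding and Oporowski [6]: if $H$ has treewidth at most $w$ and maximum degree at most $\Delta$, then $V(H)$ has a partition into parts of size at most $t=t(w,\Delta)$ whose quotient graph is a forest. In the quotient graph, two parts are adjacent if an edge of $H$ joins them.

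**Corollary 6** ([3]; [13] for $s=2$). *If $H$ has $n$ vertices, treewidth at most $w$ and maximum degree at most $\Delta$, then $\hat r_s(H)=O_{w,\Delta,s}(n)$.*

*Proof.* The quotient forest has at most $n$ vertices and maximum degree at most $t\Delta$. It therefore lies in a tree $F$ with $n+1$ vertices and maximum degree at most $D=t\Delta+2$, and $H\subseteq F[t]$. Apply Lemmas 2 and 3 with these values of $t$ and $D$, as in the proof of Theorem 1. ∎
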